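# A short proof of the Fish–Hofer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish and Hofer proved that the Hamiltonian flow on a non-empty compact regular energy level in $\mathbb R^4$ is never minimal. We give a proof of a few pages. From the theory of holomorphic curves it uses only Gromov's theorem on lines in $\mathbb{CP}^2$ and three textbook local facts.

## 1. Introduction

**Theorem (Fish–Hofer [FH, Theorem 1]).** *Let $H\in C^\infty(\mathbb R^4,\mathbb R)$, and let $M=H^{-1}(0)$ be a non-empty compact regular level. Then the Hamiltonian flow on $M$, for the standard symplectic form, is not minimal. That is, the closure of some orbit is a proper subset of $M$.*

This answers the four-dimensional case of a question of Herman [He]. No contact-type or stability hypothesis is made, so holomorphic curves in $\mathbb R\times M$ have no a priori bound on their Hofer energy.

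**Previous proofs.** The proof in [FH] develops a theory of infinite-energy ("feral") curves. It requires exponential area bounds, an energy threshold, a connected-local area bound and an asymptotic curvature bound, together with target-local and exhaustive versions of Gromov compactness.

Cristofaro-Gardiner and Prasad [CP] later proved a local area bound and a compactness theorem for low-action curves of bounded topology. Prasad [P] combined estimates from [FH] and [CP] with curves of arbitrarily high degree. He obtained the stronger result that the proper compact invariant sets have dense union. To my knowledge, every existing proof of the Theorem passes through such a local area bound.

**What is new.** The contribution is the proof, which uses no result of [FH], [CP] or [P]. It does not address Prasad's stronger theorem or the cobordism variant [FH, Theorem 2].

We keep the geometric plan of Fish and Hofer. Holomorphic lines in $\mathbb{CP}^2$ reach every depth in a cylindrical end $(-\infty,0]\times M$. If the flow were minimal, a low-energy part of one line would meet the bottom of another line twice. Three observations make this plan short to carry out.

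1. The translation-invariant almost complex structure on the end is tamed by the original symplectic form, even though $M$ need not be stable. So Gromov's theorem supplies the lines directly, and the only area estimate needed is one application of Stokes' theorem.
2. A short loop on a line bounds a small disc, uniformly in the depth (Lemma 3).
3. There is no need to control the whole low-energy part of a line. One sheet over one orbit suffices, and Brody rescaling produces such a sheet without any local area bound (Lemma 4).

Several ingredients have older sources. Lemma 2 is a form of the exponential area bound of [FH]. The rescaling in Lemma 4 is that of Brody [B] and Zalcman [Z], applied on a long annulus in the spirit of Lehto and Virtanen [LV]. The identification of zero-energy planes with orbits is as in Hofer [Ho]. Lemma 5 uses the classical Courant–Lebesgue length–area argument.

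## 2. Standard facts

Let $\Omega$ be the Fubini–Study form on $\mathbb{CP}^2$, scaled so that a projective line has area $1$. Its periods are then integers. An almost complex structure $J$ is *tame* if $\Omega(Y,JY)>0$ for all $Y\ne0$. The tame complex structures on a symplectic vector space form a contractible space [MS1, §2.5]. Hence a tame structure given near a closed set extends from that set to a global tame structure.

**(G) Gromov's lines** ([G, 2.4.A]; see also [S]). Let $J$ be a smooth tame almost complex structure on $\mathbb{CP}^2$. Then $J$-holomorphic spheres of degree one are embedded. Any two distinct points lie on exactly one such sphere, and it depends continuously on the two points.

The remaining facts are local; see [Hu, Chapters II and III], and also [MS2, §4.1] for (C). Let $\mathbb D$ be the open unit disc, and let $|du|$ denote the operator norm. For a compact almost Hermitian manifold there are constants $c>0$ and $r_0\in(0,1]$ such that the following hold.

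**(M) Monotonicity.** Let $S$ be a compact embedded holomorphic curve, $x\in S$ and $0<r\le r_0$. If $\partial S$ misses the open ball $B(x,r)$, then $\operatorname{Area}(S\cap B(x,r))\ge cr^2$.

**(S) Gromov–Schwarz lemma.** The holomorphic maps from $\mathbb D$ into balls of radius $r_0$ have uniformly bounded first derivatives on each compact subset of $\mathbb D$.

**(C) Compactness.** A sequence of holomorphic maps from a fixed plane domain, with locally uniformly bounded first derivatives, has a subsequence converging in $C^\infty_{\rm loc}$ to a holomorphic map.

## 3. The setting

We may assume that $M$ is connected, since otherwise no orbit is dense. The orbits are the leaves of the characteristic line field of $M$, so dilations take orbits to orbits. We may therefore assume that $M$ lies in the symplectic ball $\mathbb{CP}^2\setminus L_\infty$, where $L_\infty$ is the line at infinity. Then $M$ separates $\mathbb{CP}^2$. Let $W$ be the component of $\mathbb{CP}^2\setminus M$ that contains $L_\infty$.

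Put $\omega=\Omega|_M$. Choose a vector field $X$ spanning $\ker\omega$ and a $1$-form $\lambda$ with $\lambda(X)=1$. By the neighbourhood theorem for hypersurfaces [Go], $M$ has a collar $(-s_0,s_0)\times M$, disjoint from $L_\infty$, on which
$$\Omega=\omega+d(s\lambda).$$
After changing the signs of $s,\lambda,X$ if necessary, $W$ is the side $s>0$. Let $\varphi^t$ be the flow of $X$. We must find an orbit of $\varphi^t$ that is not dense.

### The cylinder

Let $a$ be the first coordinate on $\mathbb R\times M$. The tangent bundle splits as $V\oplus\xi$, where $V=\operatorname{span}(\partial_a,X)$ and $\xi=\ker\lambda\subset TM$. Write $Y=Y'+Y''$ accordingly.

Choose a translation-invariant almost complex structure $J$ with $J\partial_a=X$ that preserves $\xi$ and is compatible with $\omega|_\xi$. Use the $J$-invariant metric $g=da^2+\lambda^2+\omega(\cdot,J\cdot)$. Then
$$(da\wedge\lambda)(Y,JY)=|Y'|^2,\qquad \omega(Y,JY)=|Y''|^2 .$$
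The form $d\lambda$ vanishes on the plane $V$, so $|d\lambda(Y,JY)|\le C(|Y'||Y''|+|Y''|^2)$. Hence there is $K>0$ with
$$(da\wedge\lambda\pm d\lambda)(Y,JY)\ \ge\ \tfrac12|Y'|^2-K|Y''|^2. \tag{1}$$

For $x\in M$ define the *orbit plane*
$$P_x:\mathbb C\to\mathbb R\times M,\qquad P_x(z)=\big(\operatorname{Re}z,\ \varphi^{\operatorname{Im}z}(x)\big).$$
It is a holomorphic isometric immersion, and it is the universal covering of a leaf of the foliation tangent to $V$. Lifting to this covering gives the following.

**(L)** A holomorphic map $u$ from $\mathbb D$ or $\mathbb C$ to $\mathbb R\times M$ that is everywhere tangent to $V$ and has $u(0)=(0,x)$ equals $P_x\circ F$, for a holomorphic function $F$ with $F(0)=0$.

### The end of $W$

Fix $0<\delta<\min(s_0,1/(2K))$. The substitution $s=\delta e^a$ identifies the part $0<s\le\delta$ of the collar with $E=(-\infty,0]\times M$. On $E$ we have $\Omega=\omega+\delta e^a(da\wedge\lambda+d\lambda)$, so (1) gives
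$$\Omega(Y,JY)\ \ge\ \tfrac12\delta e^a|Y'|^2+\tfrac12|Y''|^2. \tag{2}$$
Thus $J$ is tame on all of $E$.

Using a slightly larger collar, extend $J,g,\lambda,a$ smoothly from $E$ to $W$ so that:

- $J$ is tame, and is standard near $L_\infty$;
- $g$ is $J$-invariant;
- $|da|\le1$ everywhere, and $a>0$ outside $E$.

The sets $\{a\ge b\}$ are compact. Unless stated otherwise, lengths, areas and distances refer to the metric $g$ on $W$. On $W$, the Fubini–Study metric is at most a constant multiple of $g$.

There is $K_1>0$ such that, on all of $W$,
$$(da\wedge\lambda-d\lambda+K_1\Omega)(Y,JY)\ \ge\ \tfrac12|Y|^2. \tag{3}$$
On $E$ this follows from (1) and (2) once $K_1\ge 2K+1$. On the compact set $\{a\ge0\}$ it follows from tameness once $K_1$ is large.

Every ball of radius at most $1$ in $W$ lies in the compact set $\{a\ge-3\}$ or is a translate of such a ball. So (M) and (S) hold in $W$ with uniform constants $c$ and $r_0$.

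Let $U$ be $\mathbb D$ or $\mathbb C$, and let $h_k\to-\infty$. We say that maps $u_k:U\to W$ *converge at depth $h_k$* to $u:U\to\mathbb R\times M$ if each compact subset of $U$ is eventually mapped into $E$, and the maps converge to $u$ in $C^\infty_{\rm loc}$ after $h_k$ is subtracted from their $a$-coordinate.

By translation invariance, (C) takes the following form. Suppose that the $u_k:U\to W$ are holomorphic with locally uniformly bounded derivatives, and put $h_k=a(u_k(0))$. If $h_k$ is bounded, a subsequence converges in $W$. If $h_k\to-\infty$, a subsequence converges at depth $h_k$.

## 4. Lines

A *line* is an embedded $J$-holomorphic sphere in $W$ that has degree one in $\mathbb{CP}^2$. Its $\Omega$-area is $1$.

**Lemma 1.** *Distinct lines have at most one common point. For every $b<0$ there is a line $L$ that meets $L_\infty$ and has $\min_La=b$. Such a line has diameter at least $|b|$.*

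*Proof.* For $b<0$, extend the restriction of $J$ to the compact set $\{a\ge b-1\}$ to a tame structure $J_b$ on $\mathbb{CP}^2$. Any two given lines are $J_b$-holomorphic for $b$ sufficiently negative, so (G) gives the first claim.

Now fix $b<0$, a point $p\in L_\infty$, and a path $(q_t)_{0\le t\le 1}$ in $\mathbb{CP}^2\setminus\{p\}$ from $L_\infty$ to $M$. Let $L_t$ be the $J_b$-holomorphic sphere of degree one through $p$ and $q_t$. Then $L_0=L_\infty$.

The function $e^a$, extended by zero outside $W$, is continuous on $\mathbb{CP}^2$. Its minimum on $L_t$ is continuous in $t$, exceeds $1$ at $t=0$, and vanishes at $t=1$. So it equals $e^b$ for some $t$. This $L_t$ lies in $\{a\ge b\}\subset W$ and is the required line. The diameter bound follows from $|da|\le1$ and $a(p)>0$. ∎

**Lemma 2.** *There is a constant $C_1$ with the following property. If $S$ is a compact subsurface of a line, with smooth and possibly empty boundary, and $b=\min_Sa$, then*
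$$\int_Se^{b-a}\,d\mathrm{Area}\ \le\ C_1\Big(\int_S\Omega+\operatorname{length}\partial S\Big).$$

*Proof.* Multiply (3) by $e^{b-a}$ and integrate over $S$. Since $e^{b-a}(da\wedge\lambda-d\lambda)=-d(e^{b-a}\lambda)$, Stokes' theorem gives
$$\tfrac12\int_Se^{b-a}\,d\mathrm{Area}\ \le\ -\int_{\partial S}e^{b-a}\lambda+K_1\int_Se^{b-a}\,\Omega .$$
The claim follows because $\lambda$ is bounded, $e^{b-a}\le1$ on $S$, and $\Omega$ is positive on $S$. ∎

**Lemma 3 (short loops bound small discs).** *For every $\varepsilon>0$ there is $\ell\in(0,\varepsilon)$ such that, on any line $L$, every smooth embedded loop of length at most $\ell$ bounds a closed disc in $L$ of diameter less than $\varepsilon$.*

*Proof.* Put $r=\min(\varepsilon/3,r_0)$, and let $\gamma\subset L$ be such a loop, with $\ell\le r$ to be chosen. It divides $L$ into two closed discs whose $\Omega$-areas are positive and sum to $1$. Let $D$ be one with $\int_D\Omega\le\frac12$.

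The Fubini–Study length of $\gamma$ is $O(\ell)$. So for small $\ell$, the cone on $\gamma$ in a geodesic ball of $\mathbb{CP}^2$ has $\Omega$-integral at most $C\ell^2$ in absolute value. This cone and $D$ together form a cycle. Hence $\int_D\Omega$ is within $C\ell^2$ of an integer, which must be $0$ once $C\ell^2<\frac12$. With $b=\min_Da$, Lemma 2 now gives
$$\int_De^{b-a}\,d\mathrm{Area}\le C_2\ell, \tag{4}$$
where $C_2$ is independent of $L$, $\gamma$ and $\ell$.

Suppose that some point of $D$ has distance at least $r$ from $\gamma$. We claim that there is such a point $x$ with $a(x)\le b+3r$. Choose $q\in D$ with $a(q)=b$. If $\operatorname{dist}(q,\gamma)\ge r$, take $x=q$. Otherwise use the connectedness of $D$ to find $x\in D$ with $\operatorname{dist}(x,\gamma)=r$. Then $\operatorname{dist}(x,q)\le2r+\ell\le3r$, which proves the claim.

On $B(x,r)$ we have $a\le b+4$. So (M) and (4) give $e^{-4}cr^2\le C_2\ell$, which is false for $\ell$ small. For such $\ell$, every point of $D$ is at distance less than $r$ from $\gamma$. Hence $\operatorname{diam}D<3r\le\varepsilon$. ∎

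## 5. Two limits

**Lemma 4 (an orbit plane).** *There are lines $L_k$, holomorphic maps $v_k:\mathbb C\to L_k$, numbers $h_k\to-\infty$ and a point $x\in M$ such that $v_k$ converges at depth $h_k$ to $P_x$.*

*Proof.* Let $\ell$ be given by Lemma 3 for $\varepsilon=1$. Fix an integer $k\ge1$ and an integer $R\ge e^{2k^3}$. By Lemma 1 there is a line $L_k$ of diameter at least $R+1$. Choose a biholomorphism $u:\mathbb C\cup\{\infty\}\to L_k$.

*Step 1: a long annulus without short circles.* Among the closed round discs in $\mathbb C$ whose image under $u$ has diameter at least $1$, there is one of least radius. Indeed, the radii are bounded away from $0$ by uniform continuity, and the centres of a minimizing sequence stay bounded because $u$ is continuous at $\infty$. After an affine change of variable, this disc is $\overline{\mathbb D}$.

By minimality, every disc of radius $1$ has image of diameter at most $1$. Cutting a segment of length at most $2R$ into $R$ equal pieces shows that $u(\{|z|\le R\})$ has diameter at most $R$. Hence, for $1\le\rho\le R$, both discs bounded by the loop $u(\{|z|=\rho\})$ have diameter at least $1$. By Lemma 3 this loop is longer than $\ell$.

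Put $f(\zeta)=u(e^\zeta)$. It follows that for each $\sigma\in[0,2k^3]$ there is a point $\zeta$ with $\operatorname{Re}\zeta=\sigma$ and $|df(\zeta)|\ge\ell/2\pi$.

*Step 2: small $\Omega$-area.* Divide the annulus $0\le\log|z|\le2k^3$ into $k^2$ annuli of logarithmic width $2k$. The image of one of them has $\Omega$-area at most $1/k^2$. Choose $\zeta_0$ such that $e^{\zeta_0}$ lies on its middle circle and $|df(\zeta_0)|\ge\ell/2\pi$. The exponential maps the disc $\Delta=\{|\zeta-\zeta_0|\le k\}$ into that annulus and is at most $k$-to-one on $\Delta$. Therefore
$$\int_\Delta f^*\Omega\le 1/k.$$

*Step 3: rescaling.* Let $\zeta_1$ maximize $(k-|\zeta-\zeta_0|)\,|df(\zeta)|$ on $\Delta$. Put $\rho_1=k-|\zeta_1-\zeta_0|$ and $m=|df(\zeta_1)|$. Then $\rho_1m\ge k\ell/2\pi$, and $|df|\le2m$ on the disc $\{|\zeta-\zeta_1|\le \rho_1/2\}\subset\Delta$.

Define $v_k(z)=f(\zeta_1+z/m)$ and $D_k=\{|z|\le k\ell/4\pi\}$. Then
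$$|dv_k(0)|=1,\qquad |dv_k|\le2\ \text{ on }D_k,\qquad \int_{D_k}v_k^*\Omega\le 1/k. \tag{5}$$

*Step 4: the limit.* The discs $D_k$ exhaust $\mathbb C$. Put $h_k=a(v_k(0))$. If $h_k$ had a bounded subsequence, (C) and (5) would give a non-constant holomorphic map $\mathbb C\to W$ of zero $\Omega$-area. This contradicts tameness, so $h_k\to-\infty$.

By (C), a subsequence converges at depth $h_k$ to a holomorphic map $v:\mathbb C\to\mathbb R\times M$. It satisfies $|dv|\le2$, $|dv(0)|=1$, and $v(0)=(0,x)$ for some $x\in M$. By (2) and (5), the $\xi$-component of $dv_k$ tends to $0$ in $L^2_{\rm loc}$. So $v$ is tangent to $V$.

By (L), $v=P_x\circ F$ for an entire function $F$ with $F(0)=0$, $|F'|\le2$ and $|F'(0)|=1$. Liouville's theorem shows that $F$ is a rotation. Replacing $v_k$ by $v_k\circ F^{-1}$ completes the proof. ∎

Lemma 4 does not let us choose the depths $h_k$. This does no harm, because the next lemma works at any prescribed depths.

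**Lemma 5 (a transverse disc).** *Let $h_k\to-\infty$, and let $L_k'$ be lines that meet $L_\infty$ and have $\min_{L_k'}a=h_k$. After passing to a subsequence, there are holomorphic maps $w_k:\mathbb D\to L_k'$ converging at depth $h_k$ to a map $w$ that is transverse to $V$ at some point.*

*Proof.* Write $r=r_0$, and assume $h_k<-2$. Choose $q_k\in L_k'$ with $a(q_k)=h_k$. Choose a biholomorphism $w_k:\mathbb C\cup\{\infty\}\to L_k'$ with $w_k(0)=q_k$ and $w_k(\infty)\in L_\infty$. These two points are more than $2r$ apart. After multiplying the variable by a non-zero complex constant, we may assume
$$w_k(\mathbb D)\subset B(q_k,r),\qquad \operatorname{dist}(w_k(1),q_k)=r.$$
By (S) and (C), a subsequence of $w_k|_{\mathbb D}$ converges at depth $h_k$ to a holomorphic map $w$ with $a\circ w\ge0$ and $a(w(0))=0$.

*The limit is not constant.* By Lemma 2 with $S=L_k'$, the area of $L_k'\cap B(q_k,2r)$ is at most $A=e^2C_1$. Let $\Lambda_k(\rho)$ be the length of the part of the loop $w_k(\{|z-1|=\rho\})$ that lies in $B(q_k,2r)$. Since $w_k$ is conformal, the Cauchy–Schwarz inequality gives
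$$\int_0^1\Lambda_k(\rho)^2\,\frac{d\rho}{\rho}\le2\pi A.$$
Let $\ell$ be given by Lemma 3 for $\varepsilon=r/2$. Fix $\rho_0\in(0,1)$, independent of $k$, with $\ell^2\log(1/\rho_0)>2\pi A$. Then for each $k$ some $\rho\in(\rho_0,1)$ has $\Lambda_k(\rho)<\ell$.

The corresponding loop passes through $w_k(1-\rho)\in B(q_k,r)$. Since $\ell<r$, it cannot leave $B(q_k,2r)$. So its whole length is less than $\ell$.

One of the two discs it bounds contains $w_k(0)$ and $w_k(\infty)$, and so has diameter greater than $r$. By Lemma 3, the other has diameter less than $r/2$. That disc contains $w_k(1)$ and $w_k(1-\rho_0)$. Hence
$$\operatorname{dist}\big(w_k(1-\rho_0),w_k(0)\big)\ge r/2$$
for all $k$, and therefore $w(1-\rho_0)\ne w(0)$.

*Transversality.* Suppose that $w$ were everywhere tangent to $V$. By (L), $a\circ w$ would be the real part of a non-constant holomorphic function. This is impossible, because $a\circ w$ has a minimum at $0$. So at some point the image of $dw$ is a complex line different from $V$. Two different complex lines in a complex two-dimensional space are transverse. ∎

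## 6. Proof of the Theorem

Take $L_k$, $v_k$, $h_k$ and $x$ from Lemma 4, discarding initial terms so that $h_k<0$. We show that the orbit of $x$ is not dense.

By Lemma 1 there are lines $L_k'$ that meet $L_\infty$ and have $\min_{L_k'}a=h_k$. Pass to a subsequence and take $w_k$ and $w$ from Lemma 5. Since $a(v_k(-1))-h_k\to-1$, the line $L_k$ reaches below the level $h_k$ for large $k$. Hence $L_k\ne L_k'$.

Let $\pi_M:\mathbb R\times M\to M$ be the projection. Since $w$ is transverse to $V$ at some point, there is an open disc $U\subset\mathbb D$ on which $\pi_M\circ w$ is an embedding transverse to $X$. Choose disjoint non-empty open sets $U_1,U_2\subset U$. For $j=1,2$, the union of the orbits through $\pi_M(w(U_j))$ is a non-empty open subset of $M$.

Suppose that the orbit of $x$ is dense. Then it meets both of these open sets. So there are $z_j\in U_j$ and $t_j\in\mathbb R$ with $\pi_M(w(z_j))=\varphi^{t_j}(x)$. Equivalently,
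$$w(z_j)=P_x\big(a(w(z_j))+it_j\big),\qquad j=1,2.$$
These are two distinct intersection points of $w$ and $P_x$. Both are transverse, because $P_x$ is an immersion tangent to $V$.

Transverse intersections persist under $C^1$-small perturbations, and $v_k$ and $w_k$ converge to $P_x$ and $w$ at the same depths $h_k$. So for large $k$ the distinct lines $L_k$ and $L_k'$ have two distinct common points. This contradicts Lemma 1.

The closure of the orbit of $x$ is therefore a non-empty closed invariant set different from $M$. ∎
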